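\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\diag}{\mathrm{diag}}

\title{Homotopy laws in the classical groups and their gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

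\begin{document}

\maketitle

\begin{abstract}
The classical groups of rank $n$ are shown to be homotopy solvable of class at most $\log_2\log_2n+O(1)$. The words whose word maps on $\U(n)$ are null homotopic equivariantly under conjugation are determined up to finite index, and it is shown that the gauge groups of vector bundles satisfy no common law up to homotopy. This proves the equivariant and gauge group forms of a conjecture of Klyachko and Thom. Their original conjecture is left open.
\end{abstract}

\section{Introduction}

Let $G$ be a compact connected Lie group and let $F$ be a free group of finite rank $k\ge 2$. Each $w\in F$ defines a word map $w_G\colon G^k\to G$. We call $w$ a \emph{homotopy law} of $G$ if $w_G$ is null homotopic, or equivalently, if $w$ is a law in the group $[X,G]$ for every finite complex $X$. For a group $\Pi$ we write $\Pi=\gamma_1\Pi\supset\gamma_2\Pi\supset\cdots$ for the lower central series and $\Pi\supset\Pi^{(1)}\supset\Pi^{(2)}\supset\cdots$ for the derived series. The \emph{homotopy solvability class} $\sol(G)$ is the least $j$ such that $[X,G]^{(j)}=1$ for all finite complexes $X$.

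Zabrodsky \cite{Z} proved that $\SU(n)$, $\Sp(n)$ and $\SO(2n+1)$ are homotopy solvable. The chain $\U(n)\subset\U(n+1)\subset\cdots\subset\U(2n)$, together with the homotopy nilpotency of loop spaces of spheres \cite{BG}, bounds $\sol(\U(n))$ by a linear function of $n$, and we know of no better bound in the literature. Hopkins \cite{Ho} proved that $\U(n)$ and $\Sp(n)$ are even homotopy nilpotent, without an explicit bound on the class. This fails for $\Spin(n)$ with $n\ge 7$ \cite{R}. The class has been computed at regular primes in \cite{KK}.

In the other direction, Klyachko and Thom \cite{KT} conjectured, as part of a stronger statement on surjectivity, that a non-trivial word is not a homotopy law of $\PU(n)$ once $n$ is large, possibly under divisibility conditions on $n$. See also \cite{T}. They proved this for two-letter words outside $\gamma_3F$ and large primes $n$, building on the work of Hamanaka, Kishimoto and Kono \cite{HKK} on iterated commutators in $\PU(p)$.

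The purpose of this paper is to study how homotopy laws depend on the rank in three settings: ordinary homotopies, homotopies compatible with conjugation, and gauge groups. We prove the conjecture for every word in the last two settings. We do not decide it in the first, and we do not know whether $\sol(\U(n))$ is unbounded. What we prove there is an upper bound. Put $b=\sqrt{3}$ for $G=\SO(n)$, and $b=2$ for $G=\U(n),\SU(n),\Sp(n)$.

\begin{theorem}
\label{main}
Let $G$ be $\U(n)$, $\SU(n)$, $\Sp(n)$ or $\SO(n)$ with $n\ge 2$, and let $c$ be a positive integer with $b^{c-1}>cn$. Then for every finite complex $X$, the commutator subgroup of $[X,G]$ is nilpotent of class less than $c$.
\end{theorem}

\begin{corollary}
\label{loglog}
If all simple factors of a compact connected Lie group $G$ are classical of rank at most $n$, where $n\ge 2$, then
$$\sol(G)\le\log_2\log_2n+O(1).$$
Moreover, $G$ has a non-trivial homotopy law in two letters of length $O((\log n)^2)$. The implied constants are absolute.
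\end{corollary}

Taking $c$ to be a power of $2$ gives the following bounds for $G=\U(n)$, $\SU(n)$ and $\Sp(n)$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|llll}
&$n<2^4$&$n<2^{11}$&$n<2^{26}$&$n<2^{57}$\\\hline
$\sol(G)\le$&4&5&6&7
\end{tabular}
\end{center}

Word maps commute with conjugation. We call $w$ an \emph{equivariant homotopy law} of $G$ if $w_G$ is homotopic to the constant map at the identity through maps which commute with conjugation. These words form a normal subgroup of $F$.

\begin{theorem}
\label{equivariant}
Let $n\ge 2$.
\begin{enumerate}
\item Every equivariant homotopy law of $\U(n)$, $\SU(n)$, $\PU(n)$, $\Sp(n)$, $\SO(2n)$ or $\SO(2n+1)$ lies in $\gamma_{n+1}F$.
\item The equivariant homotopy laws of $\U(n)$ have finite index in $\gamma_{n+1}F$.
\end{enumerate}
\end{theorem}

A non-trivial word of length at most $n$ does not lie in $\gamma_{n+1}F$, so (1) proves the equivariant form of the conjecture, with no divisibility condition.

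Let $\g(E)$ denote the gauge group of a Hermitian vector bundle $E$. If $E$ is the trivial bundle of rank $n$ over $X$, then $\pi_0\g(E)=[X,\U(n)]$. Allowing non-trivial bundles, we obtain the gauge group form of the conjecture.

\begin{theorem}
\label{gauge}
Let $n\ge 2$ and $w\in F\setminus\gamma_{n+1}F$. Then there is a flat Hermitian vector bundle $E$ of rank $n$ over a finite complex such that $w$ is not a law in $\pi_0\g(E)$. In particular, $E$ can be chosen so that the derived length of $\pi_0\g(E)$ exceeds $\log_2n$.
\end{theorem}

Thus for large $n$, some gauge groups of rank $n$ are much further from commutative than the gauge group of any trivial bundle of that rank.

The starting point for Theorem \ref{main} is the method of Hasui, Kishimoto, So and Theriault \cite{HKST}, which goes back to Hamanaka and Kono \cite{HK}. One maps $G$ to a larger group in which Samelson products vanish, and lifts them to the homotopy fiber. In those papers the source has small dimension, and the lift is determined by the Chern character. Our sources have dimension at least of order $n^2$, so we filter the whole fiber by its Weiss tower instead. That the layers of such towers are concentrated in prime power degrees is due to Arone and Mahowald \cite{AM} and Arone \cite{A}. That commutators raise filtration in towers of this kind is known from \cite{BD,CS}.

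\section{Word maps and Samelson products}

Throughout, $[X,Y]$ is the set of unbased homotopy classes. Let $\K$ be $\R$, $\C$ or $\mathbb{H}$, let $d=\dim_\R\K$, and let $G(n)$ be $\SO(n)$, $\U(n)$ or $\Sp(n)$ accordingly. We begin with the lifting to the fiber.

\begin{lemma}
\label{lift}
The commutator subgroup of $[X,G(n)]$ is contained in the image of a homomorphism $[X,\Omega(G(2n)/G(n))]\to[X,G(n)]$.
\end{lemma}

\begin{proof}
The maps $g\mapsto\diag(g,1)$ and $g\mapsto\diag(1,g)$ from $G(n)$ to $G(2n)$ are conjugate by an element of the connected group $\SO(2n)$, so they are homotopic. Their images commute. Hence $[X,G(n)]$ has abelian image in $[X,G(2n)]$. Now loop the homotopy fibration $G(2n)/G(n)\to BG(n)\to BG(2n)$ and apply $[X,-]$.
\end{proof}

We next locate commutators in a loop space. For pointed connected spaces $A$ and $B$, let $A\,\flat\,B$ be the homotopy fiber of the inclusion $A\vee B\to A\times B$. By Ganea \cite{Ga}, it is equivalent to the join $\Omega A*\Omega B$. So if $A$ is $s$-connected and $B$ is $t$-connected, then $A\,\flat\,B$ is $(s+t)$-connected. The construction is functorial, and we apply it objectwise to diagrams of spaces.

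\begin{lemma}
\label{join}
Let $A\to Y$ and $B\to Y$ be maps of pointed connected spaces, or of diagrams of such spaces. Let $\alpha,\beta\in[X,\Omega Y]$ come from $[X,\Omega A]$ and $[X,\Omega B]$ respectively. Then $[\alpha,\beta]$ comes from $[X,\Omega(A\,\flat\,B)]$ through the composite $A\,\flat\,B\to A\vee B\to Y$.
\end{lemma}

\begin{proof}
Form the commutator of the given lifts in $[X,\Omega(A\vee B)]$. Its image in $[X,\Omega A]\times[X,\Omega B]$ is trivial, so it lifts to the loop space of the fiber.
\end{proof}

Finally we recall the Magnus expansion. If $x_1,\ldots,x_k$ is a basis of $F$, it is the homomorphism $M$ from $F$ to the units of $\Z\langle\!\langle X_1,\ldots,X_k\rangle\!\rangle$ given by $M(x_i)=1+X_i$.

\begin{theorem}[Magnus, see {\cite[Chapter 5]{MKS}}]
\label{Magnus}
A word $w$ lies in $\gamma_mF$ if and only if $M(w)-1$ has no terms of degree less than $m$.
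\end{theorem}

If $w=x_{i_1}^{r_1}\cdots x_{i_s}^{r_s}$ with $s\ge 1$, non-zero exponents and adjacent indices distinct, then the coefficient of $X_{i_1}\cdots X_{i_s}$ in $M(w)$ is $r_1\cdots r_s$. Thus $w\notin\gamma_{s+1}F$, as was stated in the introduction.

\section{The non-equivariant case}

In this section we fix $n\ge 2$ and put $e=dn+d-2$. Then $e\ge 1$, and for each of the three choices of $\K$,
\begin{equation}
\label{dimension}
\dim G(n)=\frac{ne}{2}.
\end{equation}

By a \emph{functor} we mean a continuous functor from finite dimensional real inner product spaces and linear isometric embeddings to pointed spaces. A functor $Y$ is \emph{polynomial of degree at most $m$} if $Y(V)\to\operatorname{holim}_{0\ne U\subset\R^{m+1}}Y(U\oplus V)$ is a weak equivalence for all $V$. This class of functors is closed under homotopy fibers and increases with $m$. Weiss \cite{W} constructs a natural tower $\cdots\to T_1Y\to T_0Y$ under $Y$. We need the following properties of it. Parts (2) and (3) come from \cite[Example 5.7]{W} and \cite[Lemma e.3]{W2}.

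\begin{theorem}[Weiss \cite{W,W2}]
\label{Weiss}
\begin{enumerate}
\item $T_m$ preserves objectwise weak equivalences and homotopy fibration sequences. If $Y$ is polynomial of degree at most $m$, then $Y\to T_mY$ is an objectwise weak equivalence.
\item For a spectrum $\Theta$ with an action of $\mathrm{O}(m)$, the functor $V\mapsto\Omega^\infty((\Theta\wedge S^{\R^m\otimes V})_{h\mathrm{O}(m)})$ is polynomial of degree at most $m$.
\item If there is a constant $C$ such that a natural map $Y(V)\to Y'(V)$ is $((m+1)\dim V-C)$-connected for all $V$, then $T_mY\to T_mY'$ is an objectwise weak equivalence.
\end{enumerate}
\end{theorem}

Let $\cdots\to P_1\to P_0=*$ be the Goodwillie tower of the identity functor of pointed spaces.

\begin{theorem}[Goodwillie \cite{Go}, Johnson \cite{J}, Arone and Mahowald \cite{AM}]
\label{AM}
Let $q\ge 1$ and $N\ge 2$.
\begin{enumerate}
\item There is a spectrum $\partial_q$ with an action of $\Sigma_q$ such that $P_qX$ is the homotopy fiber of a natural map $P_{q-1}X\to\Omega^\infty((\Sigma\partial_q\wedge X^{\wedge q})_{h\Sigma_q})$.
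\item The homotopy fibers of $S^N\to P_{q-1}S^N$ and of $P_qS^N\to P_{q-1}S^N$ are $q(N-1)$-connected.
\item The second of these fibers is contractible after localization at a prime $p$, unless $q$ is a power of $p$, or $N$ is even and $q$ is twice a power of $p$.
\end{enumerate}
\end{theorem}

For a prime $p$, let $\mathcal{Q}_p$ be the set of powers of $p$ if $d=2,4$, and the set of powers of $p$ and their doubles if $d=1$. List its elements as $1=q_1<q_2<\cdots$. For $d=1$ and $p$ odd we have $q_{2s+1}=p^s$ and $q_{2s+2}=2p^s$, and otherwise $q_c=p^{c-1}$. Hence for every prime,
\begin{equation}
\label{growth}
q_c\ge b^{c-1}.
\end{equation}

Let $W_r(V)$ be the space of $\K$-linear isometric embeddings
$$\K^r\to\K^n\oplus(\K\otimes V)\oplus\K^r,$$
based at the inclusion of the last summand. Then $W_r$ is a functor and $W_r(0)=G(n+r)/G(n)$. For a functor $Y$ and $q\ge 1$, let $A^qY$ and $D^qY$ be the homotopy fibers of
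$$Y\to T_{d(q-1)}Y\qquad\text{and}\qquad T_{dq}Y\to T_{d(q-1)}Y$$
respectively.

\begin{proposition}
\label{layers}
The spaces $A^qW_r(V)$ and $D^qW_r(V)$ are $q(e+d\dim V)$-connected. If $q\notin\mathcal{Q}_p$, the homotopy groups of $D^qW_r(V)$ vanish after localization at $p$. Moreover, $T_0W_r$ is objectwise weakly contractible.
\end{proposition}

\begin{proof}
Evaluation at the last basis vector of $\K^r$ gives a natural fibration
$$W_{r-1}(V)\to W_r(V)\to S_r(V)=S^{dn+dr-1}\wedge S^{\R^d\otimes V},$$
and $W_0=*$. By Theorem \ref{Weiss}(1), $T_0$, $A^q$ and $D^q$ preserve homotopy fibration sequences. So by induction on $r$, it suffices to prove the assertions for $S_r$ with $r\ge 1$.

We identify the Weiss tower of $S_r$ with a Goodwillie tower (compare \cite{BE}). Let $\Sigma_q$ act on $\R^{dq}$ by permuting $q$ blocks. Inducing along $\Sigma_q\subset\mathrm{O}(dq)$ shows that
$$V\mapsto\Omega^\infty((\Sigma\partial_q\wedge S_r(V)^{\wedge q})_{h\Sigma_q})$$
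is a functor of the form in Theorem \ref{Weiss}(2), with $m=dq$. By Theorem \ref{AM}(1) and induction on $q$, the functor $P_qS_r$ is therefore polynomial of degree at most $dq$.

The sphere $S_r(V)$ has dimension $N$ with $N-1\ge e+d\dim V$. By Theorem \ref{AM}(2), the map $S_r(V)\to P_qS_r(V)$ is at least $((q+1)d\dim V)$-connected, and $(q+1)d\ge dq+1$. Parts (3) and (1) of Theorem \ref{Weiss} now give equivalences
$$T_{dq}S_r\xrightarrow{\simeq}T_{dq}P_qS_r\xleftarrow{\simeq}P_qS_r$$
for $q\ge 0$. They are compatible with the maps from $S_r$ and with the two towers. Since $N$ is odd when $d=2,4$, the assertions follow from Theorem \ref{AM}.
\end{proof}

\begin{proposition}
\label{class}
Let $X$ be a finite complex and $\Pi=[X,\Omega W_r(0)]$. Then $\Pi$ is nilpotent, and if $\dim X<q_ce$, then $\gamma_c(\Pi_{(p)})=1$.
\end{proposition}

\begin{proof}
Write $W=W_r$. Let $N^q$ be the kernel of $\Pi\to[X,\Omega T_{d(q-1)}W(0)]$, which is also the image of $[X,\Omega A^qW(0)]$. By Proposition \ref{layers}, we have $N^1=\Pi$, and $\Omega A^qW(0)$ is $(qe-1)$-connected. Hence
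\begin{equation}
\label{vanish}
N^q=1\quad\text{if}\quad\dim X<qe.
\end{equation}

We claim that $[N^q,\Pi]\subset N^{q+1}$. Put $C=A^qW\,\flat\,W$. Since $W\simeq A^1W$, the space $C(V)$ is $(q+1)(e+d\dim V)$-connected. So $T_{dq}C$ is objectwise weakly contractible by Theorem \ref{Weiss}(3). The composite $C\to W\to T_{dq}W$ factors through $T_{dq}C$, and the claim follows from Lemma \ref{join} at $V=0$. Thus the $N^q$ form a finite central series of $\Pi$.

The quotient $N^q/N^{q+1}$ embeds in the kernel of
$$[X,\Omega T_{dq}W(0)]\to[X,\Omega T_{d(q-1)}W(0)],$$
so it is a subquotient of $[X,\Omega D^qW(0)]$. If $q\notin\mathcal{Q}_p$, then Proposition \ref{layers} and induction on the cells of $X$ show that every element of the latter group has finite order prime to $p$. Localization of nilpotent groups is exact and preserves central series \cite[Chapter I]{HMR}. Hence $N^q_{(p)}=N^{q+1}_{(p)}$ for $q\notin\mathcal{Q}_p$, and
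$$[N^{q_j}_{(p)},\Pi_{(p)}]\subset N^{q_j+1}_{(p)}=N^{q_{j+1}}_{(p)}.$$
It follows by induction that $\gamma_c(\Pi_{(p)})\subset N^{q_c}_{(p)}$, which is trivial by \eqref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\U(n)$ is homeomorphic to $\SU(n)\times S^1$, the group $[X,\SU(n)]$ embeds in $[X,\U(n)]$. So we may assume $G=G(n)$. Let $\theta$ be the left-normed commutator of the $c$ words $[x_1,y_1],\ldots,[x_c,y_c]$ in $2c$ letters, and let $\Pi=[G^{2c},\Omega W_n(0)]$. By Lemma \ref{lift}, the class of $\theta_G$ lies in the image of $\gamma_c\Pi$. By \eqref{dimension} and \eqref{growth},
$$\dim G^{2c}=cne<b^{c-1}e\le q_ce$$
for every prime $p$. Proposition \ref{class} gives $\gamma_c(\Pi_{(p)})=1$ for all $p$. A nilpotent group embeds in the product of its localizations, so $\gamma_c\Pi=1$. Therefore $\theta$ is a homotopy law of $G$.

For any $X$, the group $[X,G]^{(1)}$ is generated by commutators, and we have just shown that all left-normed commutators of length $c$ in these generators are trivial. Hence $\gamma_c([X,G]^{(1)})=1$.
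\end{proof}

\begin{proof}[Proof of Corollary \ref{loglog}]
The hypothesis of Theorem \ref{main} holds for some $c=O(\log n)$, and $\Pi^{(j+1)}\subset\gamma_{2^j}(\Pi^{(1)})$ for every group $\Pi$. This proves the first assertion for the groups in Theorem \ref{main}. It also holds for $\Spin(n)$, since $[X,\Spin(n)]$ embeds in $[X,\SO(n)]$.

In general, let $\widetilde{G}$ be the universal cover of the commutator subgroup of $G$. The commutator map of $\widetilde{G}$ is unchanged by central factors, and $G$ and $\widetilde{G}$ have the same quotient by their centers. So the commutator map of $G$ lifts to $\widetilde{G}$, and $\sol(G)\le\sol(\widetilde{G})+1$. Since $\widetilde{G}$ is a product of simply connected classical groups, the first assertion follows.

For the second, let $u_0,v_0$ be a basis of a free group of rank two, and put $u_{j+1}=[u_j,v_j]$ and $v_{j+1}=[u_j^{-1},v_j]$. Inductively, $u_j$ and $v_j$ do not commute, so they freely generate a free group. Thus $u_j$ is a non-trivial word of length at most $4^j$ in the $j$-th derived subgroup. Take $j=\sol(G)$.
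\end{proof}

\section{The equivariant case}

We first construct an integer invariant of families of block diagonal matrices. Fix $2\le m\le n$. For $1\le j\le n$, let $L_j=\U(j)\times\U(n-j)\subset\U(n)$, and put
$$L=\bigcup_{1\le j<m}(L_j\cap L_m).$$
Taking the first column of a matrix gives a map of pairs
$$\pi\colon(L_m,L)\to(S^{2m-1},S^{2m-3}),$$
where $S^{2m-3}$ consists of the unit vectors in $\C^m$ with last coordinate zero.

Let $X=S^1\times(D^2)^{m-1}$, with complex coordinates $(z,u_1,\ldots,u_{m-1})$. We call a map $f\colon X\to L_m$ \emph{admissible} if its value lies in $L_j$ whenever $|u_j|=1$, for each $1\le j<m$. The admissible maps form a group under pointwise multiplication, and each is a map of pairs $(X,\partial X)\to(L_m,L)$. Since $H_{2m-1}(S^{2m-1},S^{2m-3})\cong\Z$, we can define
$$\deg f=(\pi\circ f)_*[X,\partial X]\in\Z.$$
This integer is invariant under homotopies through admissible maps.

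Put $t_j=\sqrt{1-|u_j|^2}$. Let $a_0=\diag(z,1,\ldots,1)$. For $1\le j<m$, let $a_j$ be the matrix which has the block
$$\begin{pmatrix}u_j&-t_j\\t_j&\bar{u}_j\end{pmatrix}$$
in rows and columns $j,j+1$ and agrees with the identity elsewhere. These are admissible maps. The first column of $a_{m-1}\cdots a_1a_0$ is
\begin{equation}
\label{column}
z\,(u_1,\ t_1u_2,\ \ldots,\ t_1\cdots t_{m-2}u_{m-1},\ t_1\cdots t_{m-1}).
\end{equation}
This maps the interior of $X$ homeomorphically onto $S^{2m-1}\setminus S^{2m-3}$. We orient $X$ so that it has degree $1$.

\begin{lemma}
\label{once}
Let $\epsilon_0,\ldots,\epsilon_{m-1}\in\{\pm1\}$, and let $f$ be the product of $a_0^{\epsilon_0},\ldots,a_{m-1}^{\epsilon_{m-1}}$ in some order. Then $\deg f=\epsilon_0\cdots\epsilon_{m-1}$ if the indices decrease from left to right, and $\deg f=0$ otherwise.
\end{lemma}

\begin{proof}
Suppose the indices decrease. Then the first column of $f$ is obtained from \eqref{column} by conjugating each variable whose exponent is $-1$, and then changing the signs of some complex coordinates. The first operation has degree $\epsilon_0\cdots\epsilon_{m-1}$ and the second has degree $1$.

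Otherwise, for some $j$, the factor with index $j$ stands to the left of the factor with index $j+1$. Apply the factors to the first basis vector from right to left, noting that $a_i$ preserves the subspace $\C^l$ whenever $i\ne l$. If $j\ge 1$, the vector lies in $\C^j$ up to and including the application of $a_{j+1}^{\pm1}$, and it stays in $\C^{j+1}\subset\C^{m-1}$ afterwards. So $\pi\circ f$ takes values in $S^{2m-3}$. If $j=0$, then $a_0^{\pm1}$ is applied after $a_1^{\pm1}$, and it changes only the first coordinate, which no later factor touches. The last coordinate is then either $0$ or $\pm t_1\cdots t_{m-1}$, so $\pi\circ f$ misses a point outside $S^{2m-3}$. In both cases $\deg f=0$.
\end{proof}

The next proposition rests on the additivity of the diagonal on a bottom homology class, as do the combinatorial groups of Cohen \cite{Co}.

\begin{proposition}
\label{coefficient}
Let $v$ be a word in letters $y_0,\ldots,y_{m-1}$. Then $\deg v(a_0,\ldots,a_{m-1})$ is the coefficient of $Y_{m-1}\cdots Y_1Y_0$ in the Magnus expansion of $v$.
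\end{proposition}

\begin{proof}
Write $v=y_{j_1}^{\epsilon_1}\cdots y_{j_l}^{\epsilon_l}$ with $\epsilon_s=\pm1$, and give each occurrence of a letter its own variable. If $y_j$ occurs $l_j$ times, the resulting parameter space is $R=R_0\times\cdots\times R_{m-1}$, where $R_0=(S^1)^{l_0}$ and $R_j=(D^2)^{l_j}$ for $j\ge 1$. For $j\ge 1$, let $R'_j=(S^1)^{l_j}\subset R_j$.

Multiplying the matrices in the order given by $v$ defines a map $\mu\colon R\to L_m$. It takes a point into $L_j$ whenever the $j$-th component of that point lies in $R'_j$. So $\mu$ is a map of pairs
$$R_0\times\prod_{j\ge 1}(R_j,R'_j)\to(L_m,L),$$
and $v(a_0,\ldots,a_{m-1})=\mu\circ(\Delta_0\times\cdots\times\Delta_{m-1})$, where the $\Delta_j$ are the diagonals.

For an occurrence $s$ of $y_j$, let $\iota_s$ be the inclusion of $S^1$ or $D^2$ into $R_j$ as the $s$-th coordinate, with all other coordinates equal to $1$. In $H_1(R_0)$, and in $H_2(R_j,R'_j)\cong H_1(R'_j)$, the image of the fundamental class under $\Delta_j$ is the sum of its images under the maps $\iota_s$ with $j_s=j$. The cross product is multilinear, so
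$$\deg v(a_0,\ldots,a_{m-1})=\sum\deg\big(\mu\circ(\iota_{s_0}\times\cdots\times\iota_{s_{m-1}})\big),$$
where the sum runs over all choices of one occurrence $s_j$ of each letter $y_j$.

Each $a_j$ is the identity matrix when its variable equals $1$. So each map in this sum is a product of the kind in Lemma \ref{once}, and the sum equals $\sum\epsilon_{s_0}\cdots\epsilon_{s_{m-1}}$, taken over the choices with $s_{m-1}<\cdots<s_0$. Since $M(y_j^{\pm1})=1\pm Y_j$ modulo $Y_j^2$, this is the stated coefficient.
\end{proof}

\begin{corollary}
\label{test}
If $w\in\gamma_mF\setminus\gamma_{m+1}F$, then there are admissible maps $g_1,\ldots,g_k$ with values in $\SU(n)$ such that $\deg w(g_1,\ldots,g_k)\ne 0$.
\end{corollary}

\begin{proof}
By Theorem \ref{Magnus}, $M(w)-1$ has no terms of degree less than $m$, and some monomial $X_{i_{m-1}}\cdots X_{i_0}$ has a coefficient $\kappa\ne 0$. Let $h_i$ be the product, in any order, of the letters $y_j$ with $i_j=i$. Then $M(h_i)-1$ is $\sum_{i_j=i}Y_j$ plus terms of higher degree. So the coefficient of $Y_{m-1}\cdots Y_0$ in the expansion of $v=w(h_1,\ldots,h_k)$ is $\kappa$, and $\deg v(a_0,\ldots,a_{m-1})=\kappa$.

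Now put $a'_0=\diag(z^{n-1},z^{-1},\ldots,z^{-1})$ and $g_i=h_i(a'_0,a_1,\ldots,a_{m-1})$. These maps take values in $\SU(n)$. We have $a'_0(z)=z^{-1}a_0(z^n)$, and the scalar factors cancel in $v$ because $v$ lies in the commutator subgroup. Hence $\deg w(g_1,\ldots,g_k)=n\kappa$.
\end{proof}

We turn to the upper bound.

\begin{proposition}
\label{rational}
Let $G=\U(n)$ act on itself by conjugation, and let $Z$ be a finite $G$-CW complex. Then the group $\Lambda=\pi_0\map_G(Z,G)$ is finitely generated nilpotent, and $\gamma_{n+1}\Lambda$ is finite.
\end{proposition}

\begin{proof}
For a closed subgroup $H$, the fixed group $G^H$ is a product of unitary groups of size at most $n$, by Schur's lemma. In particular, it is connected. Let $G$ act on the bar construction $BG$ by conjugation, so that $(BG)^H=B(G^H)$. We regard $G$-spaces as diagrams of fixed point spaces \cite{E}. Let $Y$ be the objectwise rationalization of $BG$, and put $\Lambda_\Q=[Z,\Omega Y]$.

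Attaching a cell $G/H\times D^i$ to $Z$ changes $\map_G(Z,G)$ by a fibration of groups with fiber $\Omega^i(G^H)$. The image of $\pi_i(G^H)$ in the group of components is central. Indeed, its elements can be supported on a small equivariant disc, and any map can be deformed to be the identity on that disc because $G^H$ is connected. The same holds for $\Omega Y$. Induction on the cells and the five lemma, as in \cite[Chapter II]{HMR}, show that $\Lambda$ is finitely generated nilpotent and that $\Lambda\to\Lambda_\Q$ is a rationalization. Its kernel is therefore finite.

The values of $Y$ have homotopy groups only in degrees $2,4,\ldots,2n$. Let $Y^q$ be the objectwise $(2q-1)$-connected cover of $Y$, and let $N^q$ be the image of $[Z,\Omega Y^q]$ in $\Lambda_\Q$. Then $N^1=\Lambda_\Q$ and $N^{n+1}=1$. The diagram $Y^q\,\flat\,Y$ is objectwise $2q$-connected. So its map to $Y$ lifts to the $2q$-connected cover of $Y$, which is $Y^{q+1}$. By Lemma \ref{join}, $[N^q,\Lambda_\Q]\subset N^{q+1}$. Hence $\gamma_{n+1}\Lambda_\Q=1$.
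\end{proof}

\begin{proof}[Proof of Theorem \ref{equivariant}]
(1) Let $w\in\gamma_mF\setminus\gamma_{m+1}F$ with $m\le n$. If $m=1$, then $w_G$ is non-zero on $\pi_3\otimes\Q$, so we may assume $m\ge 2$.

An equivariant map $G^k\to G$ takes $k$-tuples in the centralizer of a subgroup into that centralizer. Each $L_j$ is a centralizer in $\U(n)$. So for $G=\U(n)$ or $\SU(n)$, an equivariant homotopy from $w_G$ to a constant central map would deform the map $w(g_1,\ldots,g_k)$ of Corollary \ref{test} to a constant through admissible maps. This is impossible, since its degree is non-zero.

An equivariant null homotopy for $\PU(n)$ lifts to a homotopy from $w_{\SU(n)}$ to a constant central map, and the lift is equivariant by uniqueness. Finally, $\U(n)$ is the centralizer of a circle in each of $\Sp(n)$, $\SO(2n)$ and $\SO(2n+1)$. So an equivariant null homotopy for one of these groups restricts to one for $\U(n)$.

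(2) Apply Proposition \ref{rational} to $Z=\U(n)^k$, which is a finite $\U(n)$-CW complex by \cite{I}. The equivariant homotopy laws form the kernel of the homomorphism $F\to\Lambda$ sending $w$ to $w_G$. This kernel lies in $\gamma_{n+1}F$ by (1), and the image of $\gamma_{n+1}F$ is finite.
\end{proof}

\section{The case of gauge groups}

To pass from equivariant maps to gauge transformations, we use the generalized Sullivan conjecture. We write $Y^\wedge_p$ for the Bousfield--Kan $p$-completion \cite{BK}.

\begin{theorem}[Carlsson \cite{Ca}, Lannes \cite{L}, Miller \cite{M}]
\label{Sullivan}
If $H$ is a finite $p$-group and $Y$ is a finite $H$-CW complex, then the natural map $(Y^H)^\wedge_p\to\map_H(EH,Y^\wedge_p)$ is a weak equivalence.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{gauge}]
Let $G=\U(n)$ and $w\in\gamma_mF\setminus\gamma_{m+1}F$ with $m\le n$. If $m=1$, the trivial bundle over $S^1$ will do. So assume $m\ge 2$. Take $g_1,\ldots,g_k$ as in Corollary \ref{test}, put $f=w(g_1,\ldots,g_k)$, and choose a prime $p$ not dividing $\deg f$.

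Let $\Gamma\cong(\Z/p)^n$ be the group of diagonal matrices whose entries are $p$-th roots of unity, acting on $G$ and $G^k$ by conjugation. Choose a model of $E\Gamma$ with finite skeleta $E_N\Gamma$. The inclusion $\Gamma\subset G$ defines a flat bundle $E_N$ of rank $n$ over the finite complex $E_N\Gamma\times_\Gamma G^k$, and
$$\g(E_N)=\map_\Gamma(E_N\Gamma\times G^k,G).$$
The $k$ projections are elements of this group. Suppose that for every $N$, the value of $w$ on them lies in the identity component. We derive a contradiction.

The fundamental groups of the spaces $\map_\Gamma(E_N\Gamma\times G^k,G^\wedge_p)$ at the constant map are finitely generated modules over the $p$-adic integers. They are compact, so the $\lim^1$ term of the Milnor sequence vanishes. Hence the map $E\Gamma\times G^k\to G^\wedge_p$ given by $w$ is $\Gamma$-equivariantly null homotopic. By adjunction, so is the composite
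\begin{equation}
\label{composite}
G^k\xrightarrow{w_G}G\to Z=\map(E\Gamma,G^\wedge_p).
\end{equation}
By Theorem \ref{Sullivan}, $G^H\to Z^H$ is an isomorphism in mod $p$ homology for every subgroup $H\subset\Gamma$. Without changing these two properties, we may replace $Z$ by a $\Gamma$-CW complex containing $G$ as a subcomplex.

Let $\zeta$ be a primitive $p$-th root of unity, and let $\sigma_j\in\Gamma$ have its first $j$ diagonal entries equal to $\zeta$ and the others equal to $1$. The fixed set of $\sigma_j$ in $G$ is $L_j$. Let $Z_j$ be its fixed set in $Z$, and put $Z'=\bigcup_{1\le j<m}(Z_j\cap Z_m)$. Every intersection of some of the $L_j$, or of the corresponding $Z_j$, is the fixed set of a subgroup of $\Gamma$. So the Mayer--Vietoris sequence shows that
$$H_*(L_m,L;\Z/p)\to H_*(Z_m,Z';\Z/p)$$
is an isomorphism.

The map $(g_1,\ldots,g_k)\colon X\to G^k$ takes values fixed by $\sigma_m$, and also by $\sigma_j$ where $|u_j|=1$. Composing it with the equivariant null homotopy of \eqref{composite} deforms $f$ to a constant through maps of pairs $(X,\partial X)\to(Z_m,Z')$. Therefore $f_*[X,\partial X]=0$ in $H_{2m-1}(L_m,L;\Z/p)$. This means that $p$ divides $\deg f$, a contradiction. Thus $w$ is not a law in $\pi_0\g(E_N)$ for some $N$.

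For the last assertion, put $j=\lfloor\log_2n\rfloor$, and let $w$ be the balanced iterated commutator of depth $j$ in $2^j$ distinct letters. It lies in $F^{(j)}$, and the coefficient of $X_1\cdots X_{2^j}$ in $M(w)$ is $\pm1$. So $w\notin\gamma_{n+1}F$, and the derived length of the resulting group $\pi_0\g(E)$ is at least $j+1>\log_2n$.
\end{proof}

\begin{remark}
For large $n$, the word used in the last paragraph is a homotopy law of $\U(n)$ by Corollary \ref{loglog}. So the obstruction of Section 4 is lost when the conjugation action is forgotten, and it cannot by itself prove the original conjecture of Klyachko and Thom.
\end{remark}

\begin{thebibliography}{HKST}

\bibitem[A]{A} G. Arone, The Weiss derivatives of $BO(-)$ and $BU(-)$, Topology \textbf{41} (2002), 451--481.

\bibitem[AM]{AM} G. Arone and M. Mahowald, The Goodwillie tower of the identity functor and the unstable periodic homotopy of spheres, Invent. Math. \textbf{135} (1999), 743--788.

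\bibitem[BE]{BE} D. Barnes and R. Eldred, Comparing the orthogonal and homotopy functor calculi, J. Pure Appl. Algebra \textbf{220} (2016), 3650--3675.

\bibitem[BG]{BG} I. Berstein and T. Ganea, Homotopical nilpotency, Illinois J. Math. \textbf{5} (1961), 99--130.

\bibitem[BD]{BD} G. Biedermann and W.G. Dwyer, Homotopy nilpotent groups, Algebr. Geom. Topol. \textbf{10} (2010), 33--61.

\bibitem[BK]{BK} A.K. Bousfield and D.M. Kan, Homotopy limits, completions and localizations, Lecture Notes in Math. \textbf{304}, Springer, 1972.

\bibitem[Ca]{Ca} G. Carlsson, Equivariant stable homotopy and Sullivan's conjecture, Invent. Math. \textbf{103} (1991), 497--525.

\bibitem[CS]{CS} B. Chorny and J. Scherer, Goodwillie calculus and Whitehead products, Forum Math. \textbf{27} (2015), 119--130.

\bibitem[Co]{Co} F.R. Cohen, On combinatorial group theory in homotopy, Contemp. Math. \textbf{188} (1995), 57--63.

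\bibitem[E]{E} A.D. Elmendorf, Systems of fixed point sets, Trans. Amer. Math. Soc. \textbf{277} (1983), 275--284.

\bibitem[Ga]{Ga} T. Ganea, A generalization of the homology and homotopy suspension, Comment. Math. Helv. \textbf{39} (1965), 295--322.

\bibitem[Go]{Go} T.G. Goodwillie, Calculus III: Taylor series, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem[HKK]{HKK} H. Hamanaka, D. Kishimoto and A. Kono, Self homotopy groups with large nilpotency classes, Topology Appl. \textbf{153} (2006), 2425--2429.

\bibitem[HK]{HK} H. Hamanaka and A. Kono, On $[X,U(n)]$ when $\dim X$ is $2n$, J. Math. Kyoto Univ. \textbf{43} (2003), 333--348.

\bibitem[HKST]{HKST} S. Hasui, D. Kishimoto, T. So and S. Theriault, Odd primary homotopy types of the gauge groups of exceptional Lie groups, arXiv:1803.10401.

\bibitem[HMR]{HMR} P. Hilton, G. Mislin and J. Roitberg, Localization of nilpotent groups and spaces, North-Holland, 1975.

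\bibitem[Ho]{Ho} M.J. Hopkins, Nilpotence and finite H-spaces, Israel J. Math. \textbf{66} (1989), 238--246.

\bibitem[I]{I} S. Illman, The equivariant triangulation theorem for actions of compact Lie groups, Math. Ann. \textbf{262} (1983), 487--501.

\bibitem[J]{J} B. Johnson, The derivatives of homotopy theory, Trans. Amer. Math. Soc. \textbf{347} (1995), 1295--1321.

\bibitem[KK]{KK} S. Kaji and D. Kishimoto, Homotopy nilpotency in $p$-compact groups, arXiv:0710.3975.

\bibitem[KT]{KT} A. Klyachko and A. Thom, New topological methods to solve equations over groups, Algebr. Geom. Topol. \textbf{17} (2017), 331--353.

\bibitem[L]{L} J. Lannes, Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire, Publ. Math. IH\'ES \textbf{75} (1992), 135--244.

\bibitem[MKS]{MKS} W. Magnus, A. Karrass and D. Solitar, Combinatorial group theory, Interscience, 1966.

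\bibitem[M]{M} H. Miller, The Sullivan conjecture and homotopical representation theory, Proc. ICM (Berkeley, 1986), 580--589.

\bibitem[R]{R} V.K. Rao, $\Spin(n)$ is not homotopy nilpotent for $n\ge 7$, Topology \textbf{32} (1993), 239--249.

\bibitem[T]{T} A. Thom, Finitary approximations of groups and their applications, arXiv:1712.01052.

\bibitem[W]{W} M. Weiss, Orthogonal calculus, Trans. Amer. Math. Soc. \textbf{347} (1995), 3743--3796.

\bibitem[W2]{W2} M. Weiss, Erratum to ``Orthogonal calculus'', Trans. Amer. Math. Soc. \textbf{350} (1998), 851--855.

\bibitem[Z]{Z} A. Zabrodsky, Hopf spaces, North-Holland, 1976.

\end{thebibliography}

\end{document}
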